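\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}}

\title{Approximate Sparse Linear Regression below $n^{k-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

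\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$ and a query $q$, sparse linear regression asks for the combination of $k$ of the points that is closest to $q$. Har-Peled, Indyk and Mahabadi gave a $(1+\eps)$-approximation with query time about $n^{k-1}$, after preprocessing of at least $n^k$ time.

We show that, for any fixed $\delta>0$, the same error is achievable in \emph{total} time $\tO(nd+n^{\lceil k/2\rceil+\delta})$, if the output may use a larger constant number of points. This number depends only on $k$, $\eps$ and $\delta$. No assumption is made on the conditioning or coherence of the input, and the exponent does not depend on $\eps$. For $2\le\sigma\le\sqrt{k/2}$, already $\sigma^{O(1)}/\eps$ extra points reduce the time to $\tO(dn^{k-\sigma})$. When no extra points are allowed, we extend the earlier data structure to a trade-off, in any dimension, between space and query times ranging from $n^{k-1}$ down to $n^{\delta}$.
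\end{abstract}

\section{Introduction}

An instance of \emph{Sparse Linear Regression} (SLR) consists of a matrix $M\in\R^{d\times n}$, a vector $q\in\R^d$, and an integer $k$. One has to minimize the residual $\|Mx-q\|$ over vectors $x$ with at most $k$ non-zero entries. \emph{Affine SLR} adds the constraint $\sum_i x_i=1$, and \emph{Convex SLR} also adds $x\ge0$. In each variant, we call $x$ \emph{admissible} if it meets the added constraints, and denote the minimum by $\opt_k$. Throughout, $k$ is a constant.

\mypar{Geometric interpretation.}
Let $P$ be the set of columns of $M$. The three variants ask for the subspace, flat, or simplex nearest to $q$, among those induced by $k$ points of $P$.

\medskip
Exhaustive search examines about $n^k$ supports. Har-Peled, Indyk and Mahabadi \cite{HIM} obtain a $(1+\eps)$-approximation, for each variant, from about $n^{k-1}$ approximate nearest neighbor (ANN) data structures on $n$ points, all of which are visited by each query. They also identify two obstacles. A reduction from $k$-sum gives a conditional lower bound of about $n^{k/2}$. Moreover, a polynomial improvement to both the $n^k$ preprocessing time and the $n^{k-1}$ query time would speed up the testing of real point sets for affine degeneracy.

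The second obstacle uses instances whose dimension is about $k$. Such instances become trivial once the output may use a few more points. This gives no algorithm for general instances, which may contain many nearly degenerate parts, at different scales and in different subspaces. Our main result is that these parts can be separated from each other efficiently.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|l|}
\hline
& Output sparsity & Preprocessing & Time per query & Comment\\
\hline\hline
\cite{HIM} & $k$ & $n^{k-1+e_S}$ & $n^{k-1+e_Q}$ &\\
\cite{CO} & $k$ & none & $n^{k-1}$ & $d=O(1)$\\
\hline
Theorem~\ref{thm:main} & $O_{k,\delta}(1/\eps)$ & none & $n^{\lceil k/2\rceil+\delta}$ &\\
Corollary~\ref{cor:few} & $k+\sigma^{O(1)}/\eps$ & none & $n^{k-\sigma}$ & linear, affine\\
Theorem~\ref{thm:online} & $k$ & $n^{k-j+j\max(j,e_S)+\delta}$ & $n^{k-j+je_Q+\delta}$ & $j=1,\dots,k$\\
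\hline
\end{tabular}
\caption{Algorithms with residual at most $(1+\eps)\opt_k$. ANN on $N$ points is assumed to take $N^{e_S}$ preprocessing and $N^{e_Q}$ query time. A factor of $d$, and factors polynomial in $\log(nd)$ and in the bit length of an entry, are omitted.}
\label{tab}
\end{table}

\subsection{Our results}

The bounds are compared in Table~\ref{tab}.

\mypar{Halving the exponent.}
For every fixed $\gamma\in(0,1)$, and for all three variants, Theorem~\ref{thm:main} finds a solution with residual at most $(1+\eps)\opt_k$, with
\[
\text{running time }\ \tO\bigl(nd+n^{(1+\gamma)\lceil k/2\rceil}\bigr)
\qquad\text{and sparsity }\ k^{O_\gamma(\log k)}/\eps .
\]
The input is an arbitrary integer matrix. Its bit length enters the running time polynomially, and does not affect the sparsity. For even $k$, an exponent below $k/2$, with any constant sparsity, would beat meet-in-the-middle on a planted $k$-sum problem (Remark~\ref{rem:lb}).

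\mypar{Few extra points.}
For SLR and Affine SLR, a factor of $n^\sigma$ can be saved over exhaustive search by using $\sigma^{O(1)}/\eps$ extra points, whenever $k\ge2\sigma^2$ (Corollary~\ref{cor:few}). The number of extra points does not depend on $k$.

\mypar{No extra points.}
Theorem~\ref{thm:online} has the same guarantee as \cite{HIM} for all three variants, and likewise uses ANN as a black box. Its case $j=1$ recovers their bounds up to $n^\delta$. For small $\eps$ and $k\ge1/\eps$, it answers queries in $n^{k-\Omega(1/\sqrt\eps)}$ time, using less space than their high-dimensional structure uses for $n^{k-1}$ time (Remark~\ref{rem:ann}).

\mypar{What is not shown.}
The first two results are bicriteria approximations. They are informative when $d$ exceeds the output sparsity, and their hidden constants are large. We do not know whether time $n^{(1/2+\gamma)k}$ is possible with sparsity $O(k)$, or even $k^{O(1)}$.

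\subsection{Related work}

In constant dimension, Cardinal and Ooms \cite{CO} obtain $\tO(n^{k-1})$ time without preprocessing. The closest earlier algorithm to ours is by Price, Silwal and Zhou \cite{PSZ}, who combine meet-in-the-middle with ANN. They assume $\opt_k=0$ and obtain an \emph{additive} error $\eps$, with a factor of $(\|q\|/\eps)^{\Theta(k)}$ in the running time. A multiplicative guarantee requires handling residuals that are exponentially smaller than $\|q\|$.

Bicriteria approximation goes back to Natarajan \cite{Nat}, whose sparsity bound depends on the conditioning of $M$. Hardness results for polynomial-time bicriteria algorithms, with $k$ part of the input, appear in \cite{FKT,LMW}. In the statistical setting, Kelner, Koehler, Meka and Rohatgi \cite{KKMR} improve on exhaustive search by a polynomial factor for arbitrary covariances. They also handle a few small eigenvalues by exempting some coordinates from an $\ell_1$ penalty. Section~\ref{sec:hull} treats a subspace in a similar way.

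Agarwal, Rubin and Sharir \cite{ARS} search among flats in constant dimension using polyhedral norms. For constant $d$, the linear and affine cases of Theorem~\ref{thm:online} follow from their result by fixing $k-j$ points. In high dimension, Magen \cite{Mag} searches among flats using quasi-polynomial space, and Mahabadi \cite{Mah} among lines using polynomial space. Mulzer et al.\ \cite{MNSS} treat flats as queries. As in Section~\ref{sec:online}, they refine a crude estimate obtained by random projection.

\subsection{Our techniques}

\mypar{Offline problem.}
Write the optimal residual as $u-v$, where each of $u$ and $v$ involves half of the support. These vectors lie in two of $N\le n^{\lceil k/2\rceil}$ known subspaces. They may be far longer than $u-v$, so we cannot afford to discretize them. Instead, we look for a subspace $T$ of constant dimension that passes within $O(\|u-v\|)$ of both. Given $T$, a constant number of linear programs yields a sparse solution.

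To find $T$, we contract a few directions until the $N$ subspaces are spread out. This is a regularized form of the scaling of Tyler and Forster \cite{Tyl,For,CWH}. If the contraction makes $u$ and $v$ short, then the contracted directions give $T$. Otherwise, $u$ and $v$ still form a small angle. We then split the family into much smaller families, keeping the two subspaces together, and recurse. As in data-dependent hashing \cite{AR}, the split removes dense parts and hashes what remains. The dense parts are cut off by slabs, as in outlier removal \cite{DV}, with widths chosen by a region-growing argument \cite{Sey}.

\mypar{Online problem.}
After a random projection, the coefficient vectors with small residual form a polytope for each support. Range searching groups the supports by the combinatorial type of this polytope. Within a group the vertices move linearly with the query, and rounding this motion leaves an ordinary ANN problem.

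\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\dist(x,T)$ for the distance from $x$ to a set $T$, and $[N]=\{1,\dots,N\}$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. We count operations on a real RAM with square roots and Gaussian samples.

The parameters $k,m\ge2$ and $\eps,\gamma,\delta\in(0,1)$ are constants, and time and space bounds hide factors that depend on them. In bounds on sparsity, hidden constants are absolute unless indicated by a subscript. These bounds use the quantity
\[
\kappa(m,\gamma)=(m/\gamma)^{\,1+\ln(m/\gamma)/\ln\frac1{1-\gamma}} .
\]
For fixed $\gamma$ it is $m^{O_\gamma(\log m)}$, and for $\sigma\ge2$ we have $\kappa(2\sigma^2,1-1/\sigma)=\sigma^{O(1)}$.

\begin{definition}
Let $E_1,\dots,E_N$ be ellipsoids of dimension at most $m$, centered at the origin and contained in the unit ball. They are \emph{$R$-spread} if every unit vector $g$ satisfies
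\[
\sum_{a=1}^N\ \max_{z\in E_a}\ip gz^2\le 2N/R .
\]
\end{definition}

\section{Covering close pairs of vectors in a family of subspaces}
\label{sec:cover}

In this section, $L_1,\dots,L_N\subseteq\R^d$ are linear subspaces of dimension at most $m$, and $\xi\in(0,1/2]$ is a precision parameter.

\subsection{Spreading the subspaces}

\begin{lemma}\label{lem:spread}
For any constant $R\ge1$, one can compute in $Nd^{O(1)}\log(1/\xi)$ time an invertible matrix $H$, and a subspace $T$ of dimension at most $2mR$, such that:
\begin{enumerate}
\item[(i)] $\dist(x,T)/\sqrt2\le\|Hx\|\le\|x\|$ for all $x\in\R^d$.
\item[(ii)] The ellipsoids $E_a=\{Hx \mid x\in L_a,\ \|Hx\|^2+\xi^2\|x\|^2\le1\}$ are $R$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns of $U_a$ be an orthonormal basis of $L_a$. For a positive definite matrix $W$, define
\[
F(W)=\Id+\frac RN\sum_a U_a\bigl(U_a^\top W^{-1}U_a+\xi^2\Id\bigr)^{-1}U_a^\top .
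\]
Inversion reverses the order $\preceq$, so $F$ preserves it. Also, $\Id\preceq F(W)\preceq(1+R/\xi^2)\Id$. Hence the iterates of $F$, starting from $\Id$, increase. Stop at the first iterate $W$ with $F(W)\preceq2W$. Every earlier step at least doubles the determinant, so there are at most $d\log_2(1+R/\xi^2)$ such steps.

Choose $H$ with $H^\top H=W^{-1}$, so that $HWH^\top=\Id$. Since $W\succeq\Id$, we have $\|Hx\|\le\|x\|$. Put
\[
C_a=HU_a\bigl(U_a^\top W^{-1}U_a+\xi^2\Id\bigr)^{-1}U_a^\top H^\top .
\]
Then $\tr C_a\le m$ and $g^\top C_ag=\max_{z\in E_a}\ip gz^2$. Conjugating $W\preceq F(W)\preceq2W$ by $H$ gives
\[
\Id\ \preceq\ HH^\top+\frac RN\sum_aC_a\ \preceq\ 2\,\Id .
\]
The right inequality implies (ii). The left one implies $\tr(\Id-HH^\top)\le mR$. The eigenvalues of $HH^\top$ are those of $W^{-1}$, and lie in $(0,1]$. Thus at most $2mR$ eigenvalues of $W$ exceed $2$.

Diagonalizing the quadratic form $W-2\,\Id$ by congruence now yields a subspace of codimension at most $2mR$ on which this form is non-positive. Let $T$ be its orthogonal complement. For a unit vector $g\perp T$, Cauchy--Schwarz gives $\ip gx^2\le(g^\top Wg)(x^\top W^{-1}x)\le2\|Hx\|^2$. This proves (i).
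\end{proof}

\subsection{Splitting a spread family}

\mypar{Input \& task.}
The input is a family $E_1,\dots,E_N$ of $R$-spread ellipsoids. The \emph{weight} of a set $X\subseteq[N]$ is $(|X|/N)^{1+\gamma}$. We want sets of small total weight, such that two ellipsoids that nearly meet, far from the origin, are likely to share a set.

\mypar{Parameters.}
For a sufficiently large absolute constant $c$, let
\[
\tau=\lceil(m/\gamma)^c\rceil,\qquad
\lambda=\sqrt{1-\gamma},\qquad
I=\Bigl\lceil\frac{\ln\tau}{\ln(1/\lambda)}\Bigr\rceil,\qquad
\theta_i=\tau^{-i-1}\quad(0\le i\le I),
\]
\[
\eta=\theta_I/3,\qquad
\beta=(64\tau)^{-I-1},\qquad
R=\frac2{\beta\theta_I^2},\qquad
\nu=(3m/\eta)^m,\qquad
\phi=2^{-\tau}.
\]
Since $\ln(1/\lambda)\ge\gamma/2$, both $\log\nu$ and $m\log(1+\tau/\eta^2)$ are at most an absolute constant times $m\gamma^{-1}\log^2\tau$. We can therefore fix $c$ so that
\begin{equation}\label{eq:par}
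\tau\ge256,\qquad 256\,\nu\le2^{\gamma\tau},\qquad (1+\tau/\eta^2)^m<2^\tau .
\end{equation}
Moreover, $1/(1-\lambda)\le1+1/\ln(1/\lambda)\le1+I$. Thus
\begin{equation}\label{eq:par2}
\lambda^{-I}\ge\tau\qquad\text{and}\qquad\beta^{1-\lambda}\le1/(64\tau).
\end{equation}
Both $R$ and $1/\eta$ are $\tau^{O(I)}=\kappa(m,\gamma)^{O(1)}$.

\mypar{Algorithm.}
Each $E_a$ is the image of a unit ball, of dimension at most $m$, under a linear map of norm at most $1$. The points of a grid of side $\eta/m$ in this ball map to an $\eta$-net of $E_a$ with at most $\nu$ points. Discard the net points of norm less than $1/4$. The remaining ones are initially \emph{live}, and $a$ is their \emph{owner}. If no points remain at all, output nothing.

\smallskip\noindent\emph{Peeling.}
Draw $\lceil3\nu/\phi\rceil$ of the initially live points, uniformly and independently. Perform one round for each of them, with $g$ the unit vector in its direction. In this round, let $Y_i$ be the set of owners of live points $z$ with $|\ip gz|\ge\theta_i$, and let $y_i=|Y_i|/N$. Then $Y_0\subseteq\dots\subseteq Y_I$, and $y_I\le\beta$ because the family is spread.

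If $y_0<\phi$, the round does nothing. Otherwise, choose $i\in[I]$ with
\begin{equation}\label{eq:grow}
y_i\le y_{i-1}^\lambda .
\end{equation}
Such an $i$ exists, as otherwise $y_0<y_I^{\lambda^{-I}}\le2^{-\tau}=\phi$. Call $Y_{i-1}$ the \emph{core} of the round, and do the following.
\begin{enumerate}
\item[(A)] Partition $Y_i$ into at most $2y_i/y_{i-1}$ parts, each no larger than the core. For each part, output its union with the core.
\item[(B)] Delete every live point $z$ whose owner is in the core and which has $|\ip gz|\ge2\theta_i$.
\end{enumerate}

\noindent\emph{Hashing.}
Draw $8\tau$ independent Gaussian vectors. Put the remaining live points into buckets according to the signs of their inner products with these vectors \cite{Char}. Output the set of owners of each bucket that has at most $17\phi N$ owners.

\mypar{Analysis.}
The number of rounds is constant, so the running time is $O(Nd)$. The next proof is the determinant argument that bounds the eluder dimension of linear functions \cite{RV}.

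\begin{lemma}\label{lem:core}
Every owner belongs to fewer than $\tau$ cores.
\end{lemma}

\begin{proof}
Suppose that $a$ belongs to $\tau$ cores. In the $s$th of these rounds, let $g_s$ be the direction, and let $t_s\ge\eta$ be the chosen threshold $\theta_i$. At the start of that round, $a$ has a live point $z_s$ with $|\ip{g_s}{z_s}|\ge\tau t_s$. By (B), we have $|\ip{g_s}{z_{s'}}|<2t_s$ for all $s'>s$.

Let $V_s=\eta^2\Id+\sum_{s<s'\le\tau}z_{s'}z_{s'}^\top$. Then $g_s^\top V_sg_s\le4\tau t_s^2\le\ip{g_s}{z_s}^2$, so Cauchy--Schwarz gives $z_s^\top V_s^{-1}z_s\ge1$. Consequently,
\[
\det V_{s-1}=(1+z_s^\top V_s^{-1}z_s)\det V_s\ge2\det V_s .
\]
The points $z_s$ have norm at most $1$ and span at most $m$ dimensions. Thus $2^\tau\le\det V_0/\det V_\tau\le(1+\tau/\eta^2)^m$, contradicting \eqref{eq:par}.
\end{proof}

\begin{lemma}\label{lem:weight}
The output sets always have total weight at most $1/4$.
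\end{lemma}

\begin{proof}
Recall that $\gamma=1-\lambda^2$. By \eqref{eq:grow} and \eqref{eq:par2}, the sets of one round have total weight at most
\[
\frac{2y_i}{y_{i-1}}(2y_{i-1})^{1+\gamma}
\le8y_{i-1}\frac{y_i}{y_{i-1}^{\lambda^2}}
\le8y_{i-1}\,y_i^{1-\lambda}
\le\frac{y_{i-1}}{8\tau}.
\]
By Lemma~\ref{lem:core}, this sums to at most $1/8$ over all rounds. The sets output by hashing have total size at most $\nu N$. Their total weight is thus at most $\nu(17\phi)^\gamma\le17/256<1/8$.
\end{proof}

\begin{lemma}\label{lem:together}
Fix $u\in E_a$ and $v\in E_b$ with $\|u\|\ge1/2$ and $\|u-v\|\le\eta$. With probability at least $3/4$, some output set contains both $a$ and $b$.
\end{lemma}

\begin{proof}
Take net points $z_a\in E_a$ and $z_b\in E_b$ within $\eta$ of $u$ and $v$. Both are initially live, and $\|z_a-z_b\|\le3\eta$. Call a point \emph{near} if its angle with $z_a$ is at most $\pi/6$. If there are initially at least $\phi N$ live near points, then peeling draws one of them, except with probability $e^{-3}<1/16$. Assume that this exception does not occur.

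Suppose that $z_a$ or $z_b$ is deleted, and consider the first round in which this happens. The owner of the deleted point is in the core. The other point is live at the start of the round, and has $|\ip gz|\ge2\theta_i-3\eta\ge\theta_i$. Its owner is therefore in $Y_i$, and (A) outputs a set containing both owners.

Suppose instead that both points survive. We claim that fewer than $\phi N$ owners have a surviving near point. This is clear if there were initially fewer than $\phi N$ live near points. Otherwise, some round used the direction $g$ of a near point. Every live near point $z$ makes an angle of at most $\pi/3$ with $g$, so $\ip gz\ge1/8\ge2\theta_0$, and its owner is in $Y_0$. That round did not delete $z_a$, so it had $y_0<\phi$. The claim follows.

A random sign separates two vectors at angle $\alpha$ with probability $\alpha/\pi$. The expected number of points in the bucket of $z_a$ that are not near is thus at most $\nu N(5/6)^{8\tau}\le\nu N4^{-\tau}\le\phi N$. By Markov's inequality, this bucket has at most $17\phi N$ owners, except with probability $1/16$. Finally, the angle between $z_a$ and $z_b$ is acute and has sine at most $12\eta$. They land in different buckets with probability at most $8\tau\cdot6\eta=16\tau^{-I}\le1/16$. The three failure probabilities add up to less than $1/4$.
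\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:cover}
There is a $D=\kappa(m,\gamma)^{O(1)}$ for which the following holds. In $N^{1+\gamma}d^{O(1)}\log(1/\xi)$ time, one can compute a random list of pairs $(X,T)$, where $X\subseteq[N]$, $T$ is a subspace of dimension at most $D$, and $\sum|X|\le2N^{1+\gamma}$. For any fixed $u\in L_a$ and $v\in L_b$, with probability at least $1/2$ some pair has $a,b\in X$ and
\[
\max\bigl(\dist(u,T),\dist(v,T)\bigr)\le D\bigl(\|u-v\|+\xi\|u\|+\xi\|v\|\bigr).
\]
\end{theorem}

\begin{proof}
Let $D=\max(2mR,\sqrt2/\eta)$, and start with $X=[N]$. If $|X|\le R$, list $X$ with $T=\sum_{a\in X}L_a$. Otherwise, apply Lemma~\ref{lem:spread} to the subspaces indexed by $X$, and list $X$ with the resulting $T$. Then run the splitting algorithm twice, independently, and recurse on all output sets. By Lemma~\ref{lem:weight}, the sum of $|X|^{1+\gamma}$ at least halves from each level to the next. This gives the bounds on size and time.

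We prove the probability bound by induction on $|X|$, for calls with $a,b\in X$. It is trivial if $|X|\le R$. Otherwise, let $e=\|u-v\|+\xi\|u\|+\xi\|v\|$. Let $s$ be the larger of the values of $(\|Hx\|^2+\xi^2\|x\|^2)^{1/2}$ at $x=u$ and $x=v$, say the one at $u$.

If $s\le e/\eta$, the pair just listed works, by Lemma~\ref{lem:spread}(i). If $s>e/\eta$, then $Hu/s\in E_a$ and $Hv/s\in E_b$ are within distance $\eta$, and
\[
\|Hu/s\|^2=1-\xi^2\|u\|^2/s^2\ge1-\eta^2\ge1/4 .
\]
By Lemma~\ref{lem:together} and induction, each of the two runs leads to a suitable pair with probability at least $3/8$. At least one does so with probability at least $1-(5/8)^2>1/2$.
\end{proof}

\section{Offline regression with extra points}

\subsection{Approximating the nearest convex hull of two sets}
\label{sec:hull}

\mypar{Input \& task.}
The input is a number $\mu>0$ and sets $A_1,\dots,A_N$, each of at most $m$ points. All points are within distance $\Phi\ge\mu$ of the query, which we translate to the origin. Let
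\[
r=\max\Bigl(\mu,\ \min_{a,b}\dist\bigl(0,\conv(A_a\cup A_b)\bigr)\Bigr).
\]
We want a convex combination of few input points that has norm at most $(1+\eps)r$.

\mypar{Algorithm.}
Apply Theorem~\ref{thm:cover} with $L_a=\spn A_a$ and $\xi=\mu/(2\Phi)$. Perform the following steps for each listed pair $(X,T)$, and each $\rho\in\{\mu,2\mu,4\mu,\dots\}$ up to $2\Phi$. Return the combination of smallest norm. Below, $\Pi$ is the orthogonal projection onto $T^\perp$.
\begin{enumerate}
\item[(A)] For each $a\in X$, choose an orthonormal basis $f_1,f_2,\dots$ of $\Pi L_a$. Cut $\conv A_a$ by the hyperplanes $\ip{f_i}{\cdot}=0$. The vertices of the resulting pieces are the \emph{atoms}. There are $O(|X|)$ atoms in total.

\item[(B)] For a probability distribution $\omega$ on the atoms, let $z(\omega)=\sum_y\omega_yy$. Let $\Omega$ be the polytope of distributions satisfying
\[
\sum_y\omega_y\|\Pi y\|\le4\sqrt m\,D\rho
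\qquad\text{and}\qquad
|\ip e{z(\omega)}|\le\rho ,
\]
where $e$ ranges over a fixed orthonormal basis of $T$.

\item[(C)] If $\Omega$ is not empty, start at one of its vertices and perform $t=\lceil800\,mD^2/\eps\rceil$ Frank--Wolfe steps to minimize $\|z(\omega)\|^2$ over $\Omega$.
\end{enumerate}
A Frank--Wolfe step moves toward a vertex of $\Omega$ that minimizes a linear function. If $\|z(\omega)\|\le\varrho$ throughout $\Omega$, then after $t$ steps the objective exceeds its minimum by at most $16\varrho^2/(t+2)$ \cite[Theorem~1]{Jag}.

\begin{lemma}\label{lem:hull}
The algorithm takes $N^{1+\gamma}d^{O(1)}\log^2(2\Phi/\mu)$ time, and its output uses $O(m^2D^3/\eps)$ input points. With probability at least $1/2$, the output has norm at most $(1+\eps)r$.
\end{lemma}

\begin{proof}
Apart from non-negativity, $\Omega$ has at most $2D+2$ constraints. Each vertex thus uses at most $2D+2$ atoms, and each atom uses at most $m$ points. This bounds the sparsity. A linear program over $\Omega$ has a dual of constant dimension, so it takes time linear in the number of atoms \cite{Meg}. This bounds the running time.

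Write the nearest point of the best hull as $\alpha y_a+(1-\alpha)y_b$, with $y_a\in\conv A_a$, $y_b\in\conv A_b$ and $\alpha\in[0,1]$. Set $u=\alpha y_a$ and $v=-(1-\alpha)y_b$. Then $\|u-v\|\le r$ and $\|u\|+\|v\|\le\Phi$. With probability at least $1/2$, some listed pair has $a,b\in X$ and $\|\Pi u\|,\|\Pi v\|\le2Dr$. Consider this pair, and the value $\rho\in[r,2r)$.

On $\conv A_a$, the function $\sum_i|\ip{f_i}y|$ lies between $\|\Pi y\|$ and $\sqrt m\,\|\Pi y\|$, and it is linear on each piece. Hence $y_a$ is the mean of a distribution on atoms under which $\|\Pi y\|$ has expectation at most $\sqrt m\,\|\Pi y_a\|$. The same holds for $y_b$. Mixing these distributions gives an $\omega$ with $z(\omega)=u-v$ and
\[
\sum_y\omega_y\|\Pi y\|\le\sqrt m\,\bigl(\|\Pi u\|+\|\Pi v\|\bigr)\le4\sqrt m\,Dr .
\]
Thus $\omega\in\Omega$, and the minimum in (C) is at most $r^2$. Throughout $\Omega$, the norm of $z$ is at most $\sqrt D\rho+4\sqrt m\,D\rho\le10\sqrt m\,Dr$. The final objective value is therefore at most $r^2+2\eps r^2$.
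\end{proof}

\subsection{The result}

Let the entries of $M$ and $q$ be integers of absolute value at most $2^\ell$. Here $\tO$ hides factors polynomial in $\ell$ and $\log(nd)$.

\begin{theorem}\label{thm:main}
For SLR, Affine SLR and Convex SLR, one can compute in $\tO\bigl(nd+n^{(1+\gamma)\lceil k/2\rceil}\bigr)$ time an admissible vector $x$ with at most $K=\kappa(k,\gamma)^{O(1)}/\eps$ non-zero entries, such that $\|Mx-q\|\le(1+\eps)\opt_k$ with high probability.
\end{theorem}

\begin{proof}
Let $K\ge k$ exceed the sparsity bound of Lemma~\ref{lem:hull} by at least one, for $m=k+1$ and accuracy $\eps/3$. The number $\Gamma=2^{\ell+1}\sqrt d$ bounds the lengths of the input vectors and of their differences.

We need two consequences of integrality. First, a non-zero distance from $q$ to the span or affine hull of at most $K$ columns is at least $\Gamma^{-K}$. Indeed, it is a ratio of two volumes of parallelotopes, with numerator at least $1$ and denominator at most $\Gamma^K$. The same bound holds for convex hulls, by passing to a face. Second, some optimal $x^*$ has $\|x^*\|_1\le\Lambda:=3k\Gamma^{k+1}$. In the linear case, take an optimum with independent columns. Each is at distance at least $\Gamma^{-k}$ from the span of the others, while $\|Mx^*\|\le\Gamma$, so each coefficient is at most $\Gamma^{k+1}$ in absolute value. In the affine case, apply this argument to the differences from one column of the support.

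Form one set for each $A\subseteq P$ of size $\lceil k/2\rceil$. In the convex case it is $A$ itself. Otherwise it is
\[
\{\,o\pm\Lambda(p-o)\mid p\in A\,\},
\]
where $o$ is the origin in the linear case, and a fixed column in the affine case. The point $Mx^*$ lies in the convex hull of two of these sets. Conversely, a convex combination of $K-1$ of their points is an admissible combination of at most $K$ columns.

Apply a scaled Gaussian projection to $O(\log n)$ dimensions. With high probability, it multiplies lengths by factors in $[1,1+\eps/3]$ on every subspace spanned by $q$ and $K$ columns. This is the Johnson--Lindenstrauss lemma, applied to nets of the $O(n^K)$ subspaces. Run the algorithm of Lemma~\ref{lem:hull} on the projected sets and query, with $\mu=\Gamma^{-K}/4$. Here $\log(\Phi/\mu)=O(\ell+\log d)$, which gives the claimed time.

With constant probability, the residual in the original space is at most $(1+\eps)\max(\mu,\opt_k)$. Finally, optimize exactly over the columns that were found, in $O(d)$ time. If $\opt_k>0$, then $\opt_k\ge\mu$ and we are done. If $\opt_k=0$, the optimized residual is less than $\Gamma^{-K}$, so it is zero. Repeat $O(\log n)$ times and keep the best solution.
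\end{proof}

Taking $\gamma=\delta/k$ gives the bound in the abstract. Taking $\gamma$ close to $1$ gives the following.

\begin{corollary}\label{cor:few}
Let $\sigma\ge2$ be an integer, and let $k\ge2\sigma^2$. For SLR and Affine SLR, one can compute in $\tO(dn^{k-\sigma})$ time an admissible vector with at most $k+\sigma^{O(1)}/\eps$ non-zero entries, whose residual is at most $(1+\eps)\opt_k$ with high probability.
\end{corollary}

\begin{proof}
Let $j=2\sigma^2$ and $\gamma=1-1/\sigma$. For sparsity $j$, Theorem~\ref{thm:main} takes $\tO(nd+n^{j-\sigma})$ time and uses $\sigma^{O(1)}/\eps$ columns. This settles the case $k=j$.

For $k>j$, enumerate the sets $B$ of $k-j$ columns. In the affine case, translate one point of $B$ to the origin. Project the input onto $(\spn B)^\perp$, and multiply by the Gram determinant of a basis chosen from $B$. The new entries are integers with $O(\ell+\log d)$ bits. Solve the linear problem with sparsity $j$ on this instance, add $B$ to the columns found, and optimize over the resulting support. This gives the required residual when $B$ is part of an optimal support.
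\end{proof}

\begin{remark}[The exponent $k/2$]\label{rem:lb}
Fix any constant $K$, and let $d=K+k$. Choose the entries of $M$ uniformly from $[n^{d+1}]$, and let $q$ be the sum of $k$ randomly chosen columns. By the Schwartz--Zippel lemma, every $d$ columns are independent with probability at least $1-d/n$. In that case, the planted solution is the only $K$-sparse vector with zero residual. Any multiplicative approximation with sparsity $K$ thus solves this planted $k$-sum problem. For even $k$, we know of no algorithm for it with exponent below $k/2$. This is evidence for optimality, and not a lower bound from worst-case $k$-sum.
\end{remark}

\section{Approximating the nearest induced subspace, flat or simplex}
\label{sec:online}

We turn to the online problem, with real input and no extra points. Fix an integer $1\le j\le k$.

\begin{assumption}\label{asm}
There is a $(1+\eps/2)$-ANN data structure for $N$ points, with space and preprocessing time $dN^{e_S+o(1)}$ and query time $dN^{e_Q+o(1)}$. If it is randomized, we keep $O(\log n)$ independent copies to make errors unlikely.
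\end{assumption}

\subsection{Canonical sets and moving points}

The first lemma is standard multilevel range searching.

\begin{lemma}\label{lem:canon}
Suppose that each of $N$ items has vectors $f_1,\dots,f_s\in\R^{j+1}$, where $s$ is a constant. In $O(N^{j+\delta})$ time, one can construct \emph{canonical sets} $C$ of items, each with a label, such that $\sum_C|C|^{j+\delta}=O(N^{j+\delta})$ and the following holds. Given $w_1,\dots,w_s\in\R^{j+1}$, one can partition the items into $O(\log^sN)$ canonical sets, in $O(\log^sN)$ time. The label of each of these sets gives the truth values of the conditions $\ip{f_i}{w_i}\ge0$ for all of its items.
\end{lemma}

\begin{proof}
For $s=0$, use a single set. Otherwise, a positive scaling puts a non-zero $w_s$ in one of the $2(j+1)$ copies of $\R^j$ in which some coordinate is $\pm1$. In each copy, compute a $(1/r)$-cutting of the hyperplanes $\ip{f_s}{\cdot}=0$. This is a partition into $O(r^j)$ relatively open simplices, each crossed by at most $N/r$ hyperplanes, and for constant $r$ it takes $O(N)$ time \cite{Chaz}. Treat $\{0\}$ as one more cell.

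For each cell, recurse on the items that cross it. Divide the others according to the truth value of the last condition, and build a structure for $s-1$ conditions on each of the two parts. The construction time and the sum in the statement both obey
\[
W_s(N)\le O(r^j)\bigl(W_s(N/r)+W_{s-1}(N)+N\bigr).
\]
For a large constant $r$, this gives $W_s(N)=O(N^{j+\delta})$. The query cost obeys $Q_s(N)\le Q_s(N/r)+2Q_{s-1}(N)+O(1)$.
\end{proof}

\begin{lemma}\label{lem:moving}
Let $y_1,\dots,y_N:\R^e\to\R^d$ be linear maps, where $e$ is a constant, and let $t\ge1$. One can build $O(t^e)$ ANN structures, on $N$ points each, with the following property. Given $w$, $q$ and $\rho>0$ such that $\|y_i(w)-q\|\le\rho$ for all $i$, a single ANN query finds an $i$ with
\[
\|y_i(w)-q\|\le(1+\eps/2)\min_{i'}\|y_{i'}(w)-q\|+\rho/t .
\]
\end{lemma}

\begin{proof}
Consider the seminorm $|w|=\max_i\|y_i(w)-y_1(w)\|$. Each term is the Euclidean norm of $e$ linear forms in $w$. From these $eN$ forms, greedily select a basis $f_1,\dots,f_{e'}$, each time taking the form farthest from the span of the previous ones. Every form then has Gram--Schmidt coefficients of absolute value at most $1$. By back substitution, it is a combination of the selected forms with total absolute coefficient at most $2^e$. Hence, with $c=2^e\sqrt e$,
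\[
\max_s|f_s(w)|\le|w|\le c\max_s|f_s(w)| .
\]
For each point of a grid of side $1/(3ct)$ in $[-2,2]^{e'}$, choose a $w_0$ at which the selected forms take these values. Build an ANN structure on the points $y_i(w_0)-y_1(w_0)$.

A query has $|w/\rho|\le2$, so rounding finds a $w_0$ with $|w/\rho-w_0|\le1/(3t)$. Query its structure with $(q-y_1(w))/\rho$. The distance to the $i$th stored point differs from $\|y_i(w)-q\|/\rho$ by at most $1/(3t)$, which implies the claim.
\end{proof}

\subsection{Approximating the best support containing a base}

\mypar{Input \& task.}
Let $B$ be a set of $k-j$ columns. Consider the at most $n^j$ supports $S\supseteq B$ of size $k$ that are linearly independent (for SLR) or affinely independent (for the other variants). Let $M_S$ be the matrix of $S$, with the columns of $B$ first. Given $q$, we want to approximate the smallest residual $r^*$ over these supports.

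\mypar{A crude projection.}
Let $\Delta=n^{\delta'}$, for a small constant $\delta'>0$. Let $G$ be a suitably scaled $h\times d$ Gaussian matrix, where $h$ is a large constant. For a fixed $q$, with high probability,
\begin{equation}\label{eq:G}
\|y\|\le\|Gy\|_\infty\le\Delta\|y\|
\end{equation}
for every $y$ in the span of $q$ and any $k$ columns. Indeed, before scaling, the restriction to one such span is a Gaussian matrix with at most $k+1$ columns. Its norm exceeds $\Delta^{1/3}$ with probability $n^{-\omega(1)}$. Each column is within $\Delta^{-1/3}$ of the span of the others with probability $O(\Delta^{-(h-k)/3})$. If no column is, then the smallest singular value is $\Omega(\Delta^{-1/3})$. A union bound over the $n^k$ spans gives \eqref{eq:G}, which we assume from now on.

\mypar{Types.}
For $\rho\ge0$, consider
\[
\mathcal P_S=\{x\in\R^k\text{ admissible}\mid\|G(M_Sx-q)\|_\infty\le\rho\}=\{x\mid A_Sx\le w\}.
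\]
The system has a constant number of rows. Its right side $w$ depends only on $q$ and $\rho$, and the first $k-j$ columns of $A_S$ are the same for all $S$. By independence and \eqref{eq:G}, the polytope $\mathcal P_S$ is bounded.

A \emph{basis} is a set $J$ of $k$ rows for which the submatrix $A_{S,J}$ is invertible. Divide the supports into a constant number of groups, according to their sets of bases. The point $x_{S,J}=A_{S,J}^{-1}w_J$ is a vertex of $\mathcal P_S$ if and only if
\begin{equation}\label{eq:feas}
w_i-A_{S,i}A_{S,J}^{-1}w_J\ge0\qquad\text{for every row }i\notin J .
\end{equation}
The \emph{type} of $S$ is the set of bases satisfying \eqref{eq:feas}.

The left side of \eqref{eq:feas} is a linear form in the $k+1$ coordinates $w_{J\cup\{i\}}$. It vanishes on the first $k-j$ columns of $A_{S,J\cup\{i\}}$, which are independent and common to the group. As $S$ varies, the form thus stays in a fixed space of dimension $j+1$. Lemma~\ref{lem:canon} therefore applies to each group, and the label of a canonical set determines the type of its supports.

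\mypar{Preprocessing.}
Build these canonical sets, and let $t=\lceil16k\Delta^2/\eps\rceil$. A \emph{pattern} for a canonical set $C$ consists of bases $J_0,\dots,J_k$ from its type, with repetitions allowed, and convex weights $\alpha_0,\dots,\alpha_k$ that are multiples of $1/t$. There are $O(t^k)$ patterns. For each one, build the structure of Lemma~\ref{lem:moving} for the maps
\[
y_S=M_S\sum_{i=0}^k\alpha_i\,x_{S,J_i}\qquad(S\in C).
\]
These are linear in the $k(k+1)$ numbers $w_{J_0},\dots,w_{J_k}$.

\mypar{Answering a query.}
Let $\tilde r(S)$ be the least $\rho$ for which $\mathcal P_S$ is non-empty. It is the value of a linear program of constant size.
\begin{enumerate}
\item[(A)] Start with $r=\tilde r(S)$, for an arbitrary $S$. While $r>0$, compute the partition into canonical sets for $\rho=r/2$. If all types are empty, go to (B). Otherwise, choose a uniformly random support $S$ of non-empty type, and set $r=\tilde r(S)$. If $r$ becomes zero, return $S$.
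\item[(B)] Compute the partition for $\rho=\Delta r$. Query the structure of every pattern of every set in this partition, and return the best solution.
\end{enumerate}

\begin{lemma}\label{lem:base}
The algorithm returns a solution with residual at most $(1+\eps)r^*$. Step (A) takes $O(\log n)$ rounds with high probability.
\end{lemma}

\begin{proof}
With probability at least $1/2$, a round of (A) at least halves the number of supports of non-empty type. This bounds the number of rounds. If $r=0$, the returned support has zero residual. Otherwise $r/2<\min_S\tilde r(S)\le r$, and \eqref{eq:G} gives $r^*\le r\le2\Delta r^*$. In (B) we thus have $\Delta r^*\le\rho\le2\Delta^2r^*$.

Every point of every $\mathcal P_S$ is admissible and has residual at most $\rho$, so Lemma~\ref{lem:moving} applies. The optimal coefficient vector lies in the polytope of its support. By Carath\'eodory's theorem, it is a convex combination of $k+1$ vertices. Rounding the weights to multiples of $1/t$ changes them by at most $2k/t$ in total. This gives a pattern with residual at most $r^*+2k\rho/t$. The returned residual is therefore at most
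\[
(1+\eps/2)(r^*+2k\rho/t)+\rho/t\le(1+\eps/2)r^*+8k\Delta^2r^*/t\le(1+\eps)r^*.\qedhere
\]
\end{proof}

\subsection{The result}

Build the above structure for each of the at most $n^{k-j}$ sets $B$. An optimum is attained on an independent support of some size $k'\le k$. We therefore do the same for every $k'<k$, with $\min(j,k')$ in place of $j$, which costs no more.

Use Lemma~\ref{lem:canon} with $\delta'$ in place of $\delta$. Since $|C|\le n^j$, it gives $\sum_C|C|^{a}=O(n^{ja})$ for each $B$, where $a=\max(j,e_S)+\delta'$. Each canonical set has $t^{O(k^2)}=n^{O(k^2\delta')}$ ANN structures. For each $B$, a query visits polylogarithmically many canonical sets. Choosing $\delta'$ small enough, Lemma~\ref{lem:base} yields the trade-off.

\begin{theorem}\label{thm:online}
Under Assumption~\ref{asm}, for every integer $1\le j\le k$ and each of the three variants, there is a data structure with
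\[
\text{space and preprocessing time }\ O\bigl(dn^{k-j+j\max(j,e_S)+\delta}\bigr)
\quad\text{and query time }\ O\bigl(dn^{k-j+je_Q+\delta}\bigr).
\]
For any fixed query, with high probability it returns an admissible $k$-sparse vector with residual at most $(1+\eps)\opt_k$.
\end{theorem}

\begin{remark}\label{rem:ann}
For approximation factor $c$, Andoni et al.\ \cite{ALRW} achieve all space and query exponents satisfying
\[
c^2\sqrt{e_Q}+(c^2-1)\sqrt{e_S-1}\ge\sqrt{2c^2-1}.
\]
In particular, $e_Q=0$ costs $e_S=c^4/(c^2-1)^2$. For $j\ge4/\eps^2$, Theorem~\ref{thm:online} thus has space $O(dn^{k+j(j-1)+\delta})$ and query time $O(dn^{k-j+\delta})$. These are the same exponents as in constant dimension.

With this ANN structure, the method of \cite{HIM} uses space at least $n^{k-1+1/(4\eps^2)}$ to reach query exponent $k-1$. For small $\eps$ and $k\ge1/\eps$, take instead $j=e_S=\lfloor1/(2\eps)\rfloor$ in Theorem~\ref{thm:online}. The space is smaller, and $e_Q=1-\Omega(\sqrt\eps)$, so the query exponent is $k-\Omega(1/\sqrt\eps)$.
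\end{remark}

\end{document}
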